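\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BK{\mathbb K}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\one{\mathbf 1}
\renewcommand{\det}{\mathrm{det}}
\def\Ferm{\mathrm{Ferm}}
\def\Bos{\mathrm{Bos}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The quantum MacMahon Master Theorem for all integer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
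We extend the quantum MacMahon Master Theorem from nonnegative to arbitrary
integer exponents. Each of the $2^r$ orthants of $\BZ^r$ gives one Laurent
expansion of the inverse quantum determinant. This holds over any ring, under
hypotheses that are necessary as well as sufficient. We determine when these
sums converge over a valued ring, and we prove a companion result for graded
algebras that contains the Master Theorem for Koszul algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{MacMahon's Master Theorem and negative exponents}

This paper extends the quantum MacMahon Master Theorem of Garoufalidis, L\^e
and Zeilberger \cite{GLZ} from exponents in $\BN^r$ to exponents in $\BZ^r$.
The question is suggested by knot theory, where state sums with negative spins
are now in use. We return to this in the last section.

We begin with the classical statement. Let $A=(a_{ij})$ be an $r$ by $r$ matrix
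with commuting entries, put $X_i=\sum_j a_{ij}x_j$, and write $G(m)$ for the
coefficient of $x_1^{m_1}\cdots x_r^{m_r}$ in $X_1^{m_1}\cdots X_r^{m_r}$.
With $T=\mathrm{diag}(t_1,\dots,t_r)$, MacMahon's identity \cite{MM} reads
\begin{equation}
\label{eq.mm}
\sum_{m\in\BN^r}G(m)\,t^m=1/\det(I-TA).
\end{equation}
The theorem of \cite{GLZ} is the analogue of \eqref{eq.mm} for right-quantum
matrices; see \cite{FH1,Han} for other proofs. Konvalinka and Pak \cite{KP}
extended it to several parameters $q_{ij}$, and Hai and Lorenz \cite{HaL} to all
Koszul algebras. Etingof and Pak \cite{EP} and Hai, Kriegk and Lorenz \cite{HKL}
treated $N$-Koszul algebras and superalgebras.

All of these results describe an expansion at $t=0$. But the right side of
\eqref{eq.mm} has in general $2^r$ Laurent expansions, one for each principal
minor of $A$. For $r=1$ the second one is $\sum_{m<0}a^mt^m=-1/(1-at)$.
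When the entries commute, such expansions are accessible through Xin's residue
theorem \cite{X}. Park \cite{P} obtained them for the transition matrices of
certain braid diagrams, by rewriting the sum as an ordinary MacMahon sum for a
second matrix. We know of no earlier version for noncommuting entries. Even the
statement needs care, because the coefficients of a product such as
$X_1^{-1}X_2^{-1}$ are infinite sums, which have no meaning in a general ring.

\subsection{Right-quantum matrices, Laurent series and polar parts}

Let $R$ be an associative ring with $1$, and let $q_{ij}$, $1\le i<j\le r$, be
central units of $R$. The variables $x_1,\dots,x_r$ commute with $R$ and satisfy
$x_jx_i=q_{ij}x_ix_j$ for $i<j$. A matrix $A=(a_{ij})$ over $R$ is
{\em right-quantum} if the forms $X_i=\sum_ja_{ij}x_j$ satisfy
$X_jX_i=q_{ij}X_iX_j$ for $i<j$. Comparing coefficients gives the relations of
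\cite{KP}, and those of \cite{GLZ} when all $q_{ij}=q$.

Write $[r]=\{1,\dots,r\}$. Let $e_i$ be the unit vectors of $\BZ^r$, and put
$e_J=\sum_{i\in J}e_i$ and $\one=e_{[r]}$. For $J=\{j_1<\dots<j_p\}$, the
{\em quantum determinant} of the principal submatrix $A_J$ is
$$
\det_q(A_J)=\sum_{\sigma}\Big(\prod_{k<l,\ \sigma(k)>\sigma(l)}
(-q_{\sigma(l)\sigma(k)})^{-1}\Big)\,a_{\sigma(j_1)j_1}\cdots a_{\sigma(j_p)j_p},
$$
where $\sigma$ runs over the permutations of $J$. With central variables $t_i$,
set
$$
\Ferm(A;t)=\sum_{J\subset[r]}(-1)^{|J|}\det_q(A_J)\,t^{e_J},
\qquad \Ferm(A)=\Ferm(A;\one).
$$

For $n\in\BZ^r$ put $x^n=x_1^{n_1}\cdots x_r^{n_r}$. Then
$$
x_ix^n=c_i(n)\,x^{n+e_i},\qquad\text{where}\qquad c_i(n)=\prod_{h<i}q_{hi}^{n_h}.
$$
A {\em Laurent series} is any formal sum $\sum_{n\in\BZ^r}f_nx^n$ with
$f_n\in R$. Two such series cannot be multiplied in general, but each can be
multiplied by a Laurent polynomial. For $S\subset[r]$ define the {\em orthant}
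$$
O_S=\{m\in\BZ^r:\ m_i<0\text{ for }i\in S,\quad m_i\ge0\text{ for }i\notin S\}.
$$
Its corner is $-e_S$. Let $\cL_S$ be the set of Laurent series in which only the
variables $x_i$ with $i\in S$ may have negative exponents. Discarding all terms
with exponent outside $O_S$ gives a quotient $\cP_S$ of $\cL_S$, the space of
{\em polar parts}. Both are left modules over the ring of polynomials in the
$x_i$ with coefficients in $R$.

Given elements $G(m)\in R$, we write
$$
\Bos_S(A;t)=\sum_{m\in O_S}G(m)\,t^m .
$$
An equation $\Bos_S=\pm1/\Ferm$ means that the products in both orders equal
$\pm1$.

\subsection{The Master Theorem in every orthant}

Our main result defines the negative powers without any limit process, and sums
their diagonal coefficients.

\begin{theorem}
\label{thm.1}
{\bf (Master Theorem for all integer exponents)}
Let $A$ be a right-quantum matrix whose principal minors $\det_q(A_J)$ are
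invertible. There is exactly one family of Laurent series $X^m$, $m\in\BZ^r$,
such that
\begin{equation}
\label{eq.rec}
X^0=1,\qquad X_iX^m=c_i(m)\,X^{m+e_i}\quad(1\le i\le r),
\end{equation}
and such that $X^m$ contains no negative power of $x_i$ when $m_i\ge0$.
Let $G(m)$ be the coefficient of $x^m$ in $X^m$. Then, for every $S\subset[r]$,
\begin{equation}
\label{eq.main}
\Bos_S(A;t)=(-1)^{|S|}/\Ferm(A;t).
\end{equation}
\end{theorem}

For $m\in\BN^r$, Equation \eqref{eq.rec} forces $X^m=X_1^{m_1}\cdots X_r^{m_r}$.
So the case $S=\emptyset$ of \eqref{eq.main} is the identity of \cite{GLZ,KP}.
The constant term of \eqref{eq.main} says that $G(-e_S)=\det_q(A_S)^{-1}$, so
the hypothesis cannot be weakened. Applying the theorem to a subring shows that
all coefficients of all $X^m$ are noncommutative polynomials in the $a_{ij}$,
the $q_{ij}^{\pm1}$ and the inverses of the principal minors.

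For a single orthant, polar parts are enough, and less is needed.
A {\em polar family} for $S$ consists of elements $\bar X^m\in\cP_S$, $m\in O_S$,
homogeneous of degree $m_1+\dots+m_r$, such that
$$
X_i\bar X^m=c_i(m)\,\bar X^{m+e_i}\qquad(m\in O_S,\ 1\le i\le r).
$$
Here $\bar X^m=0$ for $m\notin O_S$. Again $G(m)$ denotes the coefficient of
$x^m$ in $\bar X^m$.

\begin{theorem}
\label{thm.2}
Let $A$ be any right-quantum matrix, and let $S\subset[r]$.

{\rm(a)} Every polar family for $S$ satisfies
$$
\Ferm(A;t)\,\Bos_S(A;t)=(-1)^{|S|}\det_q(A_S)\,G(-e_S).
$$

{\rm(b)} A polar family satisfying \eqref{eq.main} exists if and only if $A_S$
and $\det_q(A_S)$ are invertible, and it is then unique. Over a skew field the
condition is just $\det_q(A_S)\ne0$.
\end{theorem}

For $S=\emptyset$ the condition is vacuous, so Theorem \ref{thm.2} contains the
theorem of \cite{GLZ,KP} in full.

At $t=\one$, the sum over $\BN^r$ makes sense only for small $A$. The other
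orthants remove this restriction. By a {\em valued ring} we mean a ring that is
complete for a multiplicative non-archimedean absolute value. The monomials of
$\Ferm(A)$ are indexed by the permutations $\pi$ of the subsets $S\subset[r]$,
the factors of such a monomial being the $a_{i\pi(i)}$, $i\in S$. We write
$\cyc(\pi)$ for the number of cycles of $\pi$ in $S$, and we put $\pi(i)=i$ for
$i\notin S$.

\begin{theorem}
\label{thm.3}
Let $A$ be a right-quantum matrix over a valued ring.

{\rm(a)} For the family of Theorem \ref{thm.2}(b), the sum
$\sum_{m\in O_S}G(m)$ converges if and only if $|\det_q(A_S)|>|\det_q(A_J)|$ for
all $J\neq S$. Its value is then $(-1)^{|S|}/\Ferm(A)$.

{\rm(b)} Let all $|q_{ij}|=1$. Suppose that the monomial of $\Ferm(A)$ indexed
by $(S,\pi)$ has invertible factors and is strictly larger than every other
monomial. For $i\in S$, expand $X_i^{-1}$ as a geometric series with leading
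term $(a_{i\pi(i)}x_{\pi(i)})^{-1}$. Then for $m\in O_S$ the coefficient
$G_\pi(m)$ of $x^m$ in $X_1^{m_1}\cdots X_r^{m_r}$ converges, and
$$
\sum_{m\in O_S}G_\pi(m)=(-1)^{\cyc(\pi)}/\Ferm(A).
$$
\end{theorem}

Thus, over a valued skew field, exactly one orthant gives a convergent sum
whenever one principal minor is strictly the largest, and none does otherwise.
Theorem \ref{thm.4} in Section \ref{sec.bf} extends the result of Hai and Lorenz
in the same direction.

\section{Proof}

\subsection{Removing the parameters}
\label{sub.twist}

We first reduce to $q_{ij}=1$, by a form of the ``$1=q$'' principle of Foata and
Han \cite{FH2}. Adjoin to $R$ invertible variables $y_i,z_i$ that commute with
$R$, with
$$
y_jy_i=q_{ij}y_iy_j,\qquad z_jz_i=q_{ij}^{-1}z_iz_j\qquad(i<j),
$$
and with every $y_i$ commuting with every $z_j$. We get a ring
$\hat R=\bigoplus_{m,n\in\BZ^r}R\,y^nz^m$. The elements $w_i=y_iz_i$ commute
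with each other, and $y^mz^m=w^m$.

Put $\hat a_{ij}=z_ia_{ij}y_j$. If the $\xi_j$ are central variables, then
$\sum_j\hat a_{ij}\xi_j=z_iX_i(y_1\xi_1,\dots,y_r\xi_r)$, and these forms
commute. So $\hat A$ is right-quantum with all parameters equal to $1$. The
matrix $\hat A_J$ is invertible exactly when $A_J$ is, and
$$
\det(\hat A_J)=\det_q(A_J)\,w^{e_J}.
$$
Here and below $\det$ is $\det_q$ with all $q_{ij}=1$.

Let $G(m,n)$ be the coefficient of $x^n$ in $X^m$ or in $\bar X^m$. The
recurrence for either kind of family reads
$$
\sum_jc_j(n)\,a_{ij}\,G(m,n-e_j)=c_i(m)\,G(m+e_i,n).
$$
In terms of $\hat G(m,n)=G(m,n)y^nz^m$ this is
$\sum_j\hat a_{ij}\hat G(m,n-e_j)=\hat G(m+e_i,n)$. Hence a family for $A$ gives
a family for $\hat A$ with the same supports. Conversely, given a family for
$\hat A$, the coefficients of $y^nz^m$ in $\hat G(m,n)$ form a family for $A$.
Finally, passing from $A$ to $\hat A$ replaces $t_i$ by $w_it_i$ in both $\Ferm$
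and $\Bos_S$.

It therefore suffices to prove Theorems \ref{thm.1} and \ref{thm.2}, and Lemma
\ref{lem.corner} below, for $\hat A$.
{\em In Sections \ref{sub.lemmas} and \ref{sub.proof} we assume that all
$q_{ij}=1$.}

\subsection{Some lemmas on linear forms}
\label{sub.lemmas}

Like Good's proof of the classical theorem \cite{G}, our proof computes a
residue. Like the proof in \cite{GLZ}, it does so by elimination. We use Manin's
description of the determinant by Grassmann variables; see \cite{M,CFR}.

Let $\ell_i=\sum_jb_{ij}x_j$ be finitely many commuting linear forms, and let
$\psi_i$ be Grassmann variables that commute with $R$ and the $x_j$. Put
$\theta_j=\sum_i\psi_ib_{ij}$. The element
$\sum_j\theta_jx_j=\sum_i\psi_i\ell_i$ has square zero, so
\begin{equation}
\label{eq.theta}
\theta_j^2=0,\qquad\theta_j\theta_k=-\theta_k\theta_j .
\end{equation}
The coefficients of an increasing product of $\theta$'s are the corresponding
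minors of $(b_{ij})$. By the determinant of $r$ forms we mean the determinant of
their coefficient matrix. The first lemma is standard; compare \cite{CFR}.

\begin{lemma}
\label{lem.inv}
(Invertible minors)
Let $\theta_j=\sum_{i\in J}\psi_ia_{ij}$ for $j\in J$.

{\rm(a)} Suppose that $\det(A_J)$ is invertible, and let $v_k,v_{kl}$ lie in a
left $R$-module. If $\sum_k\theta_kv_k=0$, then all $v_k=0$. If
$\sum_{k<l}\theta_k\theta_lv_{kl}=0$, then all $v_{kl}=0$.

{\rm(b)} If all principal minors of $A$ are invertible, so are all the matrices
$A_J$.
\end{lemma}

\begin{proof}
(a) Multiply on the left by the product of all $\theta_j$ with $j\ne k$,
respectively $j\neq k,l$. By \eqref{eq.theta} this gives $\det(A_J)v_k=0$,
respectively $\det(A_J)v_{kl}=0$.

(b) Let $p=\max J$, and write
$A_J=\left(\begin{smallmatrix}B&b\\c&a_{pp}\end{smallmatrix}\right)$, where $B$
is invertible by induction. Let $g$ be the column $(-B^{-1}b,1)$ and let
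$h=a_{pp}-cB^{-1}b$. Then $\sum_j\theta_jg_j=\psi_ph$. Multiplying on the left by
$\prod_{j\ne p}\theta_j$ gives $\det(A_J)=\det(B)h$. So the Schur complement $h$
is invertible, and hence so is $A_J$.
\end{proof}

\begin{lemma}
\label{lem.exchange}
(Exchanging one form)
Let $\ell_1,\dots,\ell_r,\ell'$ be commuting linear forms. Let $D$ be the
determinant of $\ell_1,\dots,\ell_r$, and let $D'$ be the determinant obtained
on replacing $\ell_k$ by $\ell'$. If an element $\eta$ of a left $R[x]$-module is
killed by $\ell_i$ for all $i\ne k$, then
$$
D\,\ell'\eta=D'\,\ell_k\eta .
$$
\end{lemma}

\begin{proof}
Insert $\ell'$ directly after $\ell_k$, and call the resulting list
$h_0,\dots,h_r$. Let $D_i$ be the determinant of this list with $h_i$ omitted.
By \eqref{eq.theta}, $\theta_1\cdots\theta_r\sum_i\psi_ih_i=0$, which says that
$\sum_i(-1)^iD_ih_i=0$. Apply this to $\eta$. Only two terms remain, and their
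signs are opposite.
\end{proof}

In the next lemma, the {\em order} of a monomial $x^n$ is $\sum_{j\notin J}n_j$.

\begin{lemma}
\label{lem.div}
(Division by the $X_i$)
Suppose that $J\ne\emptyset$ and that $A_J$ and $\det(A_J)$ are invertible. Let
$V$ be $\cL_J$ or $\cP_J$.

{\rm(a)} If $Y_i\in V$, $i\in J$, satisfy $X_iY_j=X_jY_i$, then there is $Z\in V$
with $X_iZ=Y_i$ for all $i\in J$. If the $Y_i$ have no terms of order $0$, then
$Z$ can be chosen with no such terms.

{\rm(b)} If $0\ne Z\in V$ is killed by all $X_i$, $i\in J$, then its part of
lowest order is killed by all $x_j$, $j\in J$. In particular, $\cL_J$ contains
no such $Z$.
\end{lemma}

\begin{proof}
All indices lie in $J$. The form $X_i'=\sum_{j\in J}a_{ij}x_j$ preserves the
order, and $X_i-X_i'$ raises it by one. Part (b) follows, since $A_J$ is
invertible.

For (a), suppose that all terms of all $Y_i$ have order at least $p$, and let
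$Y_i'$ be the part of order $p$. Then $X_i'Y_j'=X_j'Y_i'$. Write
$Y_i'=\sum_la_{il}U_l$, using $A_J^{-1}$. We get
$$
0=\Big(\sum_i\psi_iX_i'\Big)\Big(\sum_j\psi_jY_j'\Big)
=\sum_{k<l}\theta_k\theta_l\,(x_kU_l-x_lU_k).
$$
By Lemma \ref{lem.inv}(a), $x_kU_l=x_lU_k$.

Hence there is $W$ of order $p$ with $x_kW=U_k$ for all $k$. In $\cL_J$, take
$W=x_k^{-1}U_k$. In $\cP_J$, let the coefficient of $x^n$ in $W$ be that of
$x^{n+e_k}$ in $U_k$, for any $k$ with $n_k\le-2$, and let it be zero if there is
no such $k$. In both cases the relation $x_kU_l=x_lU_k$ makes the choice of $k$
irrelevant.

Now the $Y_i-X_iW$ satisfy the hypothesis of (a), and their terms have order at
least $p+1$. Repeat the construction, and let $Z$ be the sum of the successive
$W$'s.
\end{proof}

\begin{lemma}
\label{lem.corner}
(The corner coefficient)
Let $\pi$ be a permutation of $S$. Let Laurent series $X^m$ be given for all $m$
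with $m_i\ge0$ for $i\notin S$. Suppose that they satisfy \eqref{eq.rec}, that
$X^m$ is homogeneous of degree $m_1+\dots+m_r$, and that $X^m$ contains no
negative power of $x_{\pi(i)}$ when $m_i\ge0$. Then their images in $\cP_S$ form
a polar family, and
$$
\det_q(A_S)\,G(-e_S)=\sgn\pi .
$$
\end{lemma}

\begin{proof}
Each $X^m$ lies in $\cL_S$, and its image in $\cP_S$ is zero if $m\notin O_S$.
This gives the first claim.

For $J\subset S$, let $D_J$ be the determinant of the $r$ forms whose $i$-th
member is $X_i$ for $i\in J$ and $x_{\pi(i)}$ for $i\notin J$. For $k\in J$,
consider the following elements of $\cP_{[r]}$:
$$
\zeta_J=X^{-e_J}\prod_{i\notin J}x_{\pi(i)}^{-1},\qquad
\eta=X^{-e_J}\,x_{\pi(k)}^{-1}\prod_{i\notin J}x_{\pi(i)}^{-1}.
$$
For $i\ne k$ the $i$-th form kills $\eta$, because the product contains no
negative power of $x_{\pi(i)}$. Also $x_{\pi(k)}\eta=\zeta_J$ and
$X_k\eta=\zeta_{J\setminus k}$. Lemma \ref{lem.exchange} gives
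$D_J\zeta_J=D_{J\setminus k}\zeta_{J\setminus k}$, and so
$D_S\zeta_S=D_\emptyset\zeta_\emptyset$. Now $D_S=\det(A_S)$ and
$D_\emptyset=\sgn\pi$. Take the coefficient of $x^{-\one}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm.1} and \ref{thm.2}}
\label{sub.proof}

\begin{proof}[Proof of Theorem \ref{thm.2}(a)]
We work in the $R[t][x]$-module of all formal sums $\sum_{m\in\BZ^r}Z_mt^m$ with
$Z_m\in\cP_{[r]}$.

If $n_i<0$ for all $i\in S$, then multiplication by $x^{-n-\one}$ is a
well-defined $R[x]$-linear map $\cP_S\to\cP_{[r]}$. It is zero if, in addition,
$n_i<0$ for some $i\notin S$. For $m,n\in O_S$ put
$$
\langle m,n\rangle=t^m\,\bar X^m\,x^{-n-\one},
$$
and put $\langle m,n\rangle=0$ for all other $m,n$. Then, for $m,n\in O_S$,
\begin{equation}
\label{eq.shift}
t_iX_i\langle m,n\rangle=\langle m+e_i,n\rangle,\qquad
x_i\langle m,n\rangle=\langle m,n-e_i\rangle .
\end{equation}
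Consider the commuting linear forms over $R[t]$
$$
L_i=x_i-t_iX_i,\qquad
\ell_i=\begin{cases}x_i,&i\notin S,\\-t_iX_i,&i\in S.\end{cases}
$$
We will exchange the $L_i$ for the $\ell_i$ one at a time. For $K\subset[r]$, let
$D_K$ be the determinant of the $r$ forms whose $i$-th member is $L_i$ for
$i\in K$ and $\ell_i$ for $i\notin K$. Let $O_S(K)$ be the set of $m\in O_S$ that
agree with the corner $-e_S$ outside $K$, and put
$$
\zeta_K=\sum_{m\in O_S(K)}\langle m,m\rangle .
$$
Fix $k\in K$, and define
$$
\eta=\sum_{m\in O_S(K)}\langle m,m+e_k\rangle\quad\text{if }k\notin S,\qquad
\eta=-\sum_{m\in O_S(K)}\langle m-e_k,m\rangle\quad\text{if }k\in S .
$$
Equation \eqref{eq.shift} has the following consequences.
\begin{enumerate}
\item $\ell_k\eta=\zeta_K$.
\item $L_k\eta=\zeta_{K\setminus k}$. Indeed, $L_k\eta$ is the sum of
$\langle m,m\rangle-\langle m\pm e_k,m\pm e_k\rangle$, with the upper sign for
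$k\notin S$ and the lower sign for $k\in S$. This sum telescopes.
\item $L_i\eta=0$ for $i\in K\setminus k$. Here the sum over $m_i$ telescopes to
a boundary term $\pm\langle m',n'\rangle$. This term has $n'_i=-1$ if
$i\notin S$, and $m'_i=0$ if $i\in S$, so it vanishes.
\item $\ell_i\eta=0$ for $i\notin K$, since every term is a boundary term of the
same kind.
\end{enumerate}
By Lemma \ref{lem.exchange}, $D_K\zeta_K=D_{K\setminus k}\zeta_{K\setminus k}$.
Hence $D_{[r]}\zeta_{[r]}=D_\emptyset\zeta_\emptyset$. We have
$$
D_{[r]}=\det(I-TA)=\Ferm(A;t),\qquad D_\emptyset=(-1)^{|S|}\det(A_S)\,t^{e_S}.
$$
The coefficient of $x^{-\one}$ in $\langle m,m\rangle$ is $G(m)t^m$. Taking this
coefficient on both sides proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}(b)]
For $S=\emptyset$ the polar families are $X_1^{m_1}\cdots X_r^{m_r}g$ with
$g\in R$, and (a) gives the result. Let $S\ne\emptyset$, and suppose that $A_S$
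and $\det(A_S)$ are invertible. Put $g=\det(A_S)^{-1}$. We use Lemma
\ref{lem.div} with $V=\cP_S$, always keeping only the homogeneous component of
the required degree.

For $i\in S$, the element $X_i\,g\,x^{-e_S}$ has no terms of order $0$. So there
is a $Z$ without such terms for which $\bar X^{-e_S}:=g\,x^{-e_S}-Z$ is killed by
all $X_i$, $i\in S$.

Next let $m\in O_S$ vanish outside $S$, with $m\ne-e_S$, and use descending
induction on the degree. The elements $Y_i=\bar X^{m+e_i}$, $i\in S$, satisfy
$X_iY_j=\bar X^{m+e_i+e_j}=X_jY_i$ for $i\ne j$. Let $\bar X^m$ be a solution of
$X_i\bar X^m=Y_i$, $i\in S$. The remaining $\bar X^m$ are obtained by multiplying
these on the left by $\prod_{i\notin S}X_i^{m_i}$. This is a polar family with
$G(-e_S)=g$.

Put $s_i=t_i^{-1}$ for $i\in S$ and $s_i=t_i$ otherwise. The series
\begin{equation}
\label{eq.PQ}
P=(-1)^{|S|}t^{-e_S}\,\Ferm(A;t),\qquad Q=t^{e_S}\,\Bos_S(A;t)
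\end{equation}
lie in $R[[s_1,\dots,s_r]]$, and $PQ=1$ by (a). The constant term of $P$ is
invertible, so $QP=1$ as well. This is \eqref{eq.main}.

For uniqueness, note that \eqref{eq.main} forces $G(-e_S)=g$. By Lemma
\ref{lem.div}(b), a nonzero homogeneous element of $\cP_S$ that is killed by all
$X_i$, $i\in S$, has degree at least $-|S|$. If its degree is $-|S|$, it contains
the monomial $x^{-e_S}$. So each step of the construction had only one solution.

Conversely, suppose that a polar family satisfies \eqref{eq.main}. Then
$\det(A_S)$ and $G(-e_S)$ are inverse to each other. For $i,k\in S$, the
coefficient of $x^{-e_S}$ in $X_i\bar X^{-e_S-e_k}$ is
$$
\sum_{j\in S}a_{ij}\,G(-e_S-e_k,-e_S-e_j)=\delta_{ik}\,G(-e_S).
$$
So $A_S$ has a right inverse. By Lemma \ref{lem.inv}(a) it is injective on
columns, and hence invertible.

Injectivity used only the invertibility of the determinant, and it passes from
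$\hat A_S$ to $A_S$ in Section \ref{sub.twist}. An injective square matrix over a
skew field is invertible, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
By Lemma \ref{lem.inv}(b), Lemma \ref{lem.div} applies to every
$J\neq\emptyset$. We first define $X^m$ for $m\in-\BN^r$, by descending
induction on the degree, starting from $X^0=1$. Let $J=\{i:m_i<0\}$. The series
$Y_i=X^{m+e_i}$, $i\in J$, lie in $\cL_J$ and satisfy
$X_iY_j=X^{m+e_i+e_j}=X_jY_i$ for $i\ne j$. So there is exactly one
$X^m\in\cL_J$ with $X_iX^m=X^{m+e_i}$ for all $i\in J$. By uniqueness, it is
homogeneous of degree $m_1+\dots+m_r$.

For general $m$, Equation \eqref{eq.rec} forces
$$
X^m=\prod_{i:\,m_i>0}X_i^{m_i}\cdot X^{\min(m,0)},
$$
where the minimum is taken coordinatewise. Since the $X_i$ commute, this
definition satisfies \eqref{eq.rec}. It also satisfies the condition on negative
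powers. This proves existence and uniqueness.

Lemma \ref{lem.corner}, with $\pi$ the identity, and Theorem \ref{thm.2}(a) give
$PQ=1$ in the notation of \eqref{eq.PQ}. As before, $QP=1$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.3}}

The parameters $q_{ij}$ are again arbitrary.

(a) Use the series $P$ and $Q$ of \eqref{eq.PQ}. The coefficients of $P$ are the
principal minors up to sign, and its constant term is $\det_q(A_S)$. If this term
is strictly the largest, the geometric series shows that the coefficients of
$Q=P^{-1}$ tend to $0$. We may then set all $s_i=1$.

Conversely, suppose that the coefficients of $Q$ tend to $0$. Among the
coefficients of $P$ of maximal absolute value, choose the one with the
lexicographically largest exponent $\alpha$. Choose $\beta$ for $Q$ in the same
way. The coefficient of $s^{\alpha+\beta}$ in $PQ$ has a unique largest summand,
so it is not zero. Since $PQ=1$, we get $\alpha=0$. Thus the constant term of $P$
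is strictly the largest.

(b) Put $\mu_{ij}=|a_{ij}|$ for $i\ne j$, and $\mu_{ii}=\max(1,|a_{ii}|)$. The
hypothesis implies that
$$
\prod_i\mu_{i\sigma(i)}<\prod_i\mu_{i\pi(i)}
$$
for every permutation $\sigma\ne\pi$ of $[r]$. It also implies that $|a_{ii}|<1$
for $i\notin S$, and that $|a_{ii}|>1$ if $i\in S$ and $\pi(i)=i$.

For $j\ne\pi(i)$, draw an arrow from $\pi(i)$ to $j$ with weight
$\kappa\mu_{ij}/\mu_{i\pi(i)}$. If $\kappa>1$ is close enough to $1$, the product
of the weights around every cycle is less than $1$. Let $\rho_j\ge1$ be the
largest product of weights along a path starting at $j$, the empty path included.
Then
\begin{equation}
\label{eq.rho}
\mu_{ij}\rho_j<\mu_{i\pi(i)}\rho_{\pi(i)}\qquad(j\ne\pi(i)).
\end{equation}
Complete the ring of Laurent polynomials for the submultiplicative norm
$\|\sum f_nx^n\|=\max|f_n|\rho^n$. By \eqref{eq.rho} and the bounds on
$|a_{ii}|$, the geometric series for $X_i^{-1}$ converges for $i\in S$, and
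$$
\|X_i^{-1}\|<\rho_i^{-1}\quad(i\in S),\qquad\|X_i\|<\rho_i\quad(i\notin S).
$$
So the products $X^m=X_1^{m_1}\cdots X_r^{m_r}$ are defined when $m_i\geq0$ for
$i\notin S$, and $|G_\pi(m)|\le\|X^m\|\rho^{-m}$ tends to $0$ on $O_S$.

The only variable with negative exponents in $X_i^{-1}$ is $x_{\pi(i)}$. Hence
Lemma \ref{lem.corner} applies, and Theorem \ref{thm.2}(a) at $t=\one$ gives
$$
\Ferm(A)\sum_{m\in O_S}G_\pi(m)=(-1)^{|S|}\sgn\pi=(-1)^{\cyc(\pi)} .
$$
A valued ring has no zero divisors, so this inverse is two-sided. \qed

\section{The boson-fermion correspondence for other algebras}
\label{sec.bf}

Hai and Lorenz \cite{HaL} interpret $\Bos$ as a trace on quantum affine space
and $\Ferm$ as a trace on its Koszul dual. In the same language, $\Bos_S$ is a
trace on a module of polar parts. We now carry this over to other graded
algebras. The argument is theirs, with two changes. The Koszul complex is
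replaced by a minimal resolution, and the algebra is replaced by a module built
in the manner of Arkhipov's twisting functors \cite{A}.

Let $\BK$ be a field and $R$ a $\BK$-algebra. Let $\cA$ be a $\BK$-algebra graded
by {\em weights} in $\BZ^d$, and fix a linear map $\deg:\BZ^d\to\BZ$. Assume that
$\cA$ is generated by linearly independent weight vectors $x_1,\dots,x_r$ of
degree $1$. We call $A$ an {\em $\cA$-matrix} if
$x_i\mapsto\sum_ja_{ij}\otimes x_j$ defines a homomorphism
$\phi:\cA\to R\otimes\cA$.

Let $V$ be a graded vector space with finite-dimensional weight spaces, and let
$\Phi:V\to R\otimes V$ be linear. Put
$\tr\Phi=\sum_v\Phi_{vv}\,t^{\mathrm{wt}(v)}$, where $v$ runs over a basis of
weight vectors and $\Phi_{vv}\in R$ is the coefficient of $v$ in $\Phi(v)$.

{\em The fermionic side.} Let $F_i=E_i\otimes\cA$ be the minimal graded free
resolution of the right module $\BK$, so that $E_i=\Tor_i^{\cA}(\BK,\BK)$. Through
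$\phi$, the complex $R\otimes F$ is a resolution of $R$ by right $\cA$-modules.
So the unit $\BK\to R$ lifts to a degree-preserving chain map
$\Psi:F\to R\otimes F$ with $\Psi(va)=\Psi(v)\phi(a)$. The lift is unique up to
homotopy. By minimality, its reduction $\bar\Psi_i:E_i\to R\otimes E_i$ modulo
the augmentation ideal is unique. Define
$$
\Ferm_{\cA}(A;t)=\sum_i(-1)^i\tr\bar\Psi_i .
$$

{\em The bosonic side.} Let $f_1,\dots,f_s\in\cA$ be weight vectors of positive
degree. Assume that each is a non-zero-divisor whose powers form a left and right
Ore set. Put
$$
N_0=\cA,\qquad N_j=\big(\cA[f_j^{-1}]\otimes_{\cA}N_{j-1}\big)/N_{j-1}.
$$
We call the sequence {\em admissible} if each $f_j$ acts injectively on $N_{j-1}$
and the weight spaces of $N_s$ are finite-dimensional.

Suppose that each $\phi(f_j)$ is invertible in $R\otimes\cA[f_j^{-1}]$. Then
$\phi$ extends to $\cA[f_j^{-1}]$. The formulas $\Phi_0=\phi$ and
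$\Phi_j(a\otimes n)=\phi(a)\Phi_{j-1}(n)$ define maps
$\Phi_j:N_j\to R\otimes N_j$.

\begin{theorem}
\label{thm.4}
Let $A$ be an $\cA$-matrix, and let $f_1,\dots,f_s$ be an admissible sequence
such that each $\phi(f_j)$ is invertible in $R\otimes\cA[f_j^{-1}]$. If $s>0$,
assume that $\bigoplus_iE_i$ is finite-dimensional. Then
$$
\Ferm_{\cA}(A;t)\cdot\tr\Phi_s=(-1)^s .
$$
\end{theorem}

For $s=0$ and a Koszul or $N$-Koszul algebra, $F$ is the Koszul complex. We then
recover the identities of \cite{HaL,EP} and the purely even case of \cite{HKL}.

\begin{proof}
Let $N$ be a left $\cA$-module, and let $\Phi:N\to R\otimes N$ satisfy
$\Phi(an)=\phi(a)\Phi(n)$. Then $v\otimes n\mapsto\Psi(v)\Phi(n)$ is a chain map
$$
\Theta:F\otimes_{\cA}N\to R\otimes(F\otimes_{\cA}N),
$$
natural in the pair $(N,\Phi)$. The coefficients in $R$ are multiplied in the
order written. For $N=N_0$ the homology is $\BK$, in homological degree $0$ and
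weight $0$, and $\Theta$ acts on it by $1$.

Ore localization is exact, and $\BK\otimes_{\cA}\cA[f_j^{-1}]=0$. So
$F\otimes_{\cA}\cA[f_j^{-1}]$ is an exact, bounded below complex of free modules,
and is therefore contractible. It follows that the middle term of
$$
0\to N_{j-1}\to\cA[f_j^{-1}]\otimes_{\cA}N_{j-1}\to N_j\to0
$$
has no homology. The connecting maps
$\Tor_{i+1}(\BK,N_j)\to\Tor_i(\BK,N_{j-1})$ are thus isomorphisms. They preserve
weights and commute with $\Theta$. Hence the homology of $C=F\otimes_{\cA}N_s$ is
$\BK$, in homological degree $s$ and weight $0$, and $\Theta$ acts on it by $1$.

Each weight space $C_\lambda$ is a finite-dimensional complex, and the component
$C_\lambda\to R\otimes C_\lambda$ of $\Theta$ is a chain map. Expand it in a
$\BK$-basis of $R$ and apply the Hopf trace formula. This gives
$\sum_i(-1)^i\tr(\Theta|C_i)=(-1)^s$.

On the other hand, $C_i=E_i\otimes N_s$. For a weight vector $v\in E_i$, the
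difference $\Psi(v\otimes1)-\bar\Psi_i(v)\otimes1$ involves only vectors of $E_i$
of smaller degree than $v$. These contribute nothing to the trace, so
$\tr(\Theta|C_i)=\tr\bar\Psi_i\cdot\tr\Phi_s$.
\end{proof}

The invertibility hypothesis always holds when $A\equiv I$ modulo a nilpotent
ideal of $R$. By passing to the limit, the theorem applies to the universal
$\cA$-matrix over Manin's bialgebra completed at the identity. The next
proposition supplies admissible sequences.

\begin{proposition}
\label{prop.pbw}
Suppose that $\cA$ has an exhaustive nonnegative filtration by graded subspaces,
such that $\gr\cA$ is a quantum affine space on the symbols of weight vectors
$u_1,\dots,u_p$ of positive degree. Suppose that their weights $\lambda_i$ are
pairwise non-proportional, and that the powers of each $u_i$ form a left and
right Ore set. Then $\bigoplus_iE_i$ is finite-dimensional.

Let $\omega:\BR^d\to\BR$ be linear with all $\omega(\lambda_i)\ne0$, and let
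$S=\{i:\omega(\lambda_i)<0\}$. Then the $u_i$, $i\in S$, taken in a suitable
order, form an admissible sequence. The weights of $N_{|S|}$, with multiplicity,
are the $\sum_im_i\lambda_i$ with $m\in O_S\subset\BZ^p$.
\end{proposition}

\begin{proof}
In each weight, the bar complex of $\cA$ is a finite-dimensional filtered
complex, and its associated graded is the bar complex of $\gr\cA$. So the weights
of $\bigoplus E_i$, with multiplicity, are among the $2^p$ sums of distinct
$\lambda_i$'s.

After a small change of $\omega$ and a renumbering, the ratios
$\omega(\lambda_i)/\deg\lambda_i$ increase strictly. Then $S=[s]$, and we take
$f_j=u_j$. Let $M_j$ be the $\gr\cA$-module of polar parts with basis $u^m$,
$m\in O_{[j]}$. For a suitable $c$, the function $\omega-c\deg$ is negative on
$\lambda_1,\dots,\lambda_j$ and positive on the other $\lambda_i$. So the weight
spaces of $M_j$ are finite-dimensional.

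We claim that $N_j$ has an exhaustive and separated $\BZ$-filtration by graded
subspaces with $\gr N_j\cong M_j$ as $\gr\cA$-modules. This is clear for $j=0$.
Assume it for some $j<s$, put $f=u_{j+1}$, and write $\ord$ for the filtration
degree. The symbol of $f$ acts injectively on $M_j$. So $f$ acts injectively on
$N_j$, and raises $\ord$ by exactly $\ord f$. Filter
$N'=\cA[f^{-1}]\otimes_{\cA}N_j$ by
$$
\ord(f^{-k}n)=\ord n-k\ord f .
$$
If $f^la=a'f^k$ in $\cA$, then $af^{-k}n=f^{-l}a'n$. The symbols of $f,a,a'$
satisfy the same relation, because $\gr\cA$ is a domain. Hence $N'$ is a filtered
module, and $\gr N'$ is the localization of $M_j$ at the symbol of $f$. The
quotient filtration on $N_{j+1}=N'/N_j$ therefore has associated graded
$M_{j+1}$. It is separated, since the filtration of $N'$ is separated and the
weight spaces of $N_j$ are finite-dimensional. This proves the claim, and with it
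the proposition.
\end{proof}

In this situation, let $A\equiv I$ modulo a nilpotent ideal. The Newton polytope
of $\Ferm_{\cA}$ is then the sum of the segments $[0,\lambda_i]$, and its
vertices correspond to the sets $S$ of Proposition \ref{prop.pbw}. So Theorem
\ref{thm.4} writes the expansion of $1/\Ferm_{\cA}$ at {\em every} vertex as a
bosonic trace, up to sign.

For example, let $\cA=U(\mathfrak n)$, where $\mathfrak n$ is spanned by the
positive root vectors of a complex semisimple Lie algebra. The root vectors are
locally ad-nilpotent, so their powers form Ore sets. An $\cA$-matrix is one for
which the $X_i$ satisfy the Serre relations. By Kostant's theorem \cite{K}, $E_i$
has one basis vector of weight $\rho-w\rho$ for each element $w$ of length $i$ in
the Weyl group, where $\rho$ is half the sum of the positive roots. Thus
$\Ferm_{\cA}$ is a Weyl denominator with noncommuting coefficients, and we obtain
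one Master Theorem for each Weyl chamber. For $\mathfrak{sl}_2^{\,r}$ the chambers
are the $2^r$ orthants.

\begin{remark}
Unlike Theorem \ref{thm.1}, Theorem \ref{thm.4} assumes that the $\phi(f_j)$ can
be inverted, and we do not claim that its hypotheses are optimal. Some
restriction on $\cA$ is needed, even for Koszul algebras. For the free algebra on
two generators and $A=I$ we have $\Ferm_{\cA}=1-t_1-t_2$. The expansion
$-\sum_{n\ge1}t_1^{-n}(1-t_2)^{n-1}$ of its inverse has coefficients of both
signs, so neither it nor its negative is the Hilbert series of a module.
\end{remark}

\section{Some remarks on inverted state sums}

We end with an explicit case of Theorem \ref{thm.3}, which is the one that
appears in knot theory.

Take a directed graph on $[r]$. Attach an invertible variable $a_{ij}$ to each
edge, and put $a_{ij}=0$ for non-edges. Variables in different rows commute, and
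$a_{il}a_{ik}=p_ia_{ik}a_{il}$ for $k<l$, where the nonzero scalars $p_i$ are not
roots of unity. Then $A$ is right-quantum with all $q_{ij}=1$.

Let $\pi$ be a permutation of $S\subset[r]$ such that $(i,\pi(i))$ is an edge for
each $i\in S$. A {\em $\pi$-circulation} is an integer function $f$ on the edges,
with equal inflow and outflow at each vertex, that is negative exactly on these
$|S|$ edges. Extend $f$ by zero to non-edges. Let $m_i=\sum_jf_{ij}$, and let
$a^f=\prod a_{ij}^{f_{ij}}$, taken over the edges in lexicographic order. Put
$$
C_i(f)=\prod_{\nu=f_{i\pi(i)}+1}^{m_i}(1-p_i^\nu)\Big/
\prod_{j\ne\pi(i)}\prod_{\nu=1}^{f_{ij}}(1-p_i^\nu).
$$
This is the Gaussian multinomial coefficient, with one lower entry allowed to be
negative.

\begin{corollary}
\label{cor.flow}
If $1/\Ferm(A)$ is expanded around the monomial indexed by $(S,\pi)$, then
$$
\sum_{\pi\text{-circulations }f}\ \prod_{i=1}^rC_i(f)\;a^f
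=(-1)^{\cyc(\pi)}/\Ferm(A).
$$
\end{corollary}

\begin{proof}
Give the nonzero scalars absolute value $1$, the variables $a_{i\pi(i)}$ with
$i\in S$ absolute value $2$, and the other variables absolute value $1/2$. After
completion, Theorem \ref{thm.3}(b) applies.

For $m_i\ge0$, the $q$-multinomial theorem gives
$$
X_i^{m_i}=\sum C_i(f)\prod_j(a_{ij}x_j)^{f_{ij}},
$$
summed over the rows $(f_{ij})_j$ with sum $m_i$ and with $f_{ij}\ge0$ for
$j\ne\pi(i)$. For $i\in S$, the identity $X_i\cdot X_i^{m_i-1}=X_i^{m_i}$ amounts
to a recurrence for $C_i$. Both sides of the recurrence are polynomials in
$p_i^{f_{i\pi(i)}}$. It holds for all positive $f_{i\pi(i)}$, and hence for all
integers. So the expansion is valid for $m_i<0$ as well.

Taking the coefficient of $x^m$ selects the circulations. Finally, $C_i(f)=0$ if
$f_{i\pi(i)}<0\le m_i$, so only those with $m\in O_S$ contribute.
\end{proof}

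Now take as vertices the internal segments of a knot diagram that has been cut
open at one point. At each crossing, join the incoming under-segment to the
outgoing one, and join the incoming over-segment to both outgoing segments. Let
$p_i=q^{\pm1}$, according to the sign of the crossing. The $R$-matrix state sum,
with spin $0$ on the open ends, is then a sum over circulations. Each term is
$\prod_iC_i(f)$ times an explicit weight.

Nonnegative circulations, which correspond to $S=\emptyset$, underlie the quantum
determinant formulas for the colored Jones function in \cite{GL,HuL}. Park's
inverted state sum \cite{P}, which computes the Gukov--Manolescu series \cite{GM}
of a homogeneous braid knot, runs over $\pi$-circulations instead. By Corollary
\ref{cor.flow}, the products of Gaussian coefficients in the two sums are, up to
sign, the coefficients of two expansions of the same element $1/\Ferm(A)$.

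\end{document}
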